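\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\dd}{\textup{d}}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Families of spherical surfaces and the sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander and Tari showed that the cuspidal butterfly and the cuspidal beaks are
exactly the bifurcations found in generic 1-parameter families of surfaces of
constant positive Gaussian curvature. We give a short proof that uses neither
loop groups nor parallel surfaces. The type of a bifurcation is read off from a
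solution of the sinh-Gordon equation, and both types come from polynomial
Cauchy data.
\end{abstract}
\maketitle

\section{Introduction}

A surface in $\R^3$ with Gaussian curvature $1$ is called \emph{spherical}. Its
Gauss map is harmonic for the conformal structure of the second fundamental
form. If singular points are allowed, every harmonic map from a simply
connected plane domain to $\SSS^2$ arises in this way. Ishikawa and Machida
\cite{IM} proved that the generic singular points are cuspidal edges and
swallowtails.

In a 1-parameter family, other singularities appear at isolated moments. Arnold
\cite{Arnold} listed these transitions for general wave fronts, and Bruce
\cite{Bruce} found five of them among the parallels of a generic surface: the
cuspidal lips, the cuspidal beaks, the cuspidal butterfly and $D_4^\pm$.
Confirming a suggestion in \cite{Brander}, Brander and Tari \cite{BT} settled
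the spherical case. The lips and $D_4^\pm$ are impossible, the butterfly and
beaks bifurcations are both realized, and a generic family has no other
bifurcations. We give here a simpler proof of their theorem
(Theorem~\ref{theo:main}). Their results on harmonic maps of the plane to itself
are independent of it and are not discussed.

The proof in \cite{BT} views a spherical surface as a parallel of a surface of
constant mean curvature. It derives versality criteria by computing with
$5$-jets of distance squared functions, and excludes the lips by a theorem of
Wood \cite{Wood}. The examples come from the loop group solution of a singular
Cauchy problem, and genericity is treated by a brief count of conditions on
holomorphic potentials.

We work instead with one scalar function. Near a singular point of rank one, a
family of spherical surfaces is described by a solution $u(x,y,s)$ of the
sinh-Gordon equation, where $s$ is the parameter. The singular set is $\{u=0\}$
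and the null direction is $\partial_x$ (\S\ref{sec:prelim}). The Hessian of $u$
is trace-free where $u=0$, which rules out the lips (\S\ref{sec:sing}). The main
step is to write down a generating function in a \emph{single} variable whose
second derivative along the surface is $\sinh u\cosh u$. This replaces the jet
computations and shows that the two bifurcations come from non-degenerate zeros
of $(u,u_x,u_{xx})$ and of $(u,u_x,u_y)$ (Theorem~\ref{theo:criteria}). Examples
can then be written down at once, and genericity follows from Sard's theorem
(\S\ref{sec:construction}).

Several ingredients are known. The sinh-Gordon description is classical; see
\cite[Theorem 2.13]{SUY2} for fronts. For an individual front, criteria in terms
of derivatives of the area density in the null direction are given in
\cite{IS,IST,KRSUY,SUY1}, and Theorem~\ref{theo:criteria} is a counterpart for
families. Teramoto \cite{Teramoto} characterizes the butterfly, lips and beaks
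on an individual pseudospherical surface. The use of the Cauchy--Kovalevskaya
theorem and the local notion of genericity follow \cite{IM}. The idea of taking
pure derivatives as coordinates on jets of harmonic maps appears in the
pseudospherical sequel \cite{BT2}, which relies on the versality criteria of
\cite{BT}. Lemma~\ref{lem:time} is Arnold's, and we include its proof.

Besides the inverse function, Frobenius, Sard and Cauchy--Kovalevskaya theorems,
the only substantial results that we quote are Malgrange's preparation theorem
and the solvability of Poisson's equation in H\"older spaces.

\section{Preliminaries}\label{sec:prelim}

Maps are $C^\infty$ unless stated otherwise. As in \cite{BT}, a \emph{spherical
surface} is a map $f:\Omega\to\R^3$ on a simply connected domain
$\Omega\subset\C$, together with a map $N:\Omega\to\SSS^2$, such that
$f_z=iN\times N_z$. In any holomorphic coordinate $x+iy$, this reads
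\begin{equation}\label{eq:fN}
f_x=N\times N_y,\qquad f_y=-N\times N_x .
\end{equation}
Given $N$, a solution $f$ exists if and only if $N\times N_{z\bar z}=0$, that
is, $N$ is harmonic. By \eqref{eq:fN}, $\rank \dd f=\rank\dd N$ everywhere. A
point is \emph{singular} if this rank is less than $2$. A \emph{family} consists
of spherical surfaces $(f_s,N_s)$ depending smoothly on a real parameter $s$.

\subsection{Curvature line coordinates}

\begin{lemma}\label{lem:coords}
Let $(f_s,N_s)$ be a family, and suppose that $\dd N_0$ has rank $1$ at $p$.
Near $(p,0)$ there are a holomorphic coordinate $\zeta=x+iy$, centred at $p$ and
depending smoothly on $s$, a positive orthonormal frame $(e_1,e_2,N)$, and a
function $u(x,y,s)$, such that
\begin{equation}\label{eq:frame}
\begin{aligned}
N_x&=\cosh u\;e_1, &\qquad f_x&=-\sinh u\;e_1,\\
N_y&=\sinh u\;e_2, & f_y&=-\cosh u\;e_2,
\end{aligned}
\end{equation}
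and
\begin{equation}\label{eq:SG}
u_{xx}+u_{yy}+\sinh u\cosh u=0 .
\end{equation}
Conversely, every germ of a solution $u(x,y,s)$ of \eqref{eq:SG} comes from a
family satisfying \eqref{eq:frame}.
\end{lemma}

\begin{proof}
Let $Q=4\langle N_z,N_z\rangle$, with the inner product extended complex
bilinearly. This function is holomorphic, since $N_{z\bar z}$ is parallel to
$N$. At a zero of $Q$ the map $\dd N$ is conformal or zero, so $Q(p)\neq0$. In
the coordinate $\zeta=\int_p^z\sqrt Q\,\dd z$ we have
$4\langle N_\zeta,N_\zeta\rangle=1$, that is, $|N_x|^2-|N_y|^2=1$ and
$\langle N_x,N_y\rangle=0$. Put $e_1=N_x/|N_x|$, $e_2=N\times e_1$ and
$\sinh u=\langle N_y,e_2\rangle$. Then \eqref{eq:frame} follows from
\eqref{eq:fN}.

As the frame is orthonormal, there are functions $\alpha,\beta$ with
\begin{equation}\label{eq:frame2}
\begin{aligned}
(e_1)_x&=\alpha e_2-\cosh u\;N, &\qquad (e_2)_x&=-\alpha e_1,\\
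(e_1)_y&=\beta e_2, & (e_2)_y&=-\beta e_1-\sinh u\;N .
\end{aligned}
\end{equation}
The $e_1$-component of $f_{xy}=f_{yx}$ gives $\alpha=-u_y$, and the
$e_2$-component of $N_{xy}=N_{yx}$ gives $\beta=u_x$. With these values, the
compatibility conditions of \eqref{eq:frame} and \eqref{eq:frame2} hold
identically for $f$ and $N$, and reduce to \eqref{eq:SG} for $e_1$ and $e_2$.
This proves \eqref{eq:SG}. The converse follows from the Frobenius theorem,
because \eqref{eq:frame} implies \eqref{eq:fN}.
\end{proof}

From now on $x,y$ denote these coordinates. The singular set is $\{u=0\}$.

\subsection{Deformations of harmonic maps}

Orient $\SSS^2$ so that $(e_1,e_2)$ is positive. In an orientation preserving
stereographic coordinate $w$ on $\SSS^2$, the harmonic map equation is
\begin{equation}\label{eq:w}
w_{z\bar z}=\Gamma(w):=\frac{2\bar w\,w_zw_{\bar z}}{1+|w|^2}.
\end{equation}
It expresses each mixed derivative of $w$ through derivatives of lower order. So
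the $3$-jet of a solution is a smooth function of
\[
jw=(w,\ w_z,\ w_{zz},\ w_{zzz},\ w_{\bar z},\ w_{\bar z\bar z},\
w_{\bar z\bar z\bar z})\in\C^7 .
\]
These seven quantities can be perturbed freely, whatever the rank of $\dd N$.

\begin{lemma}\label{lem:deform}
Let $w_s(z)$ be a smooth family of solutions of \eqref{eq:w} near $(z,s)=(0,0)$,
with $w_0(0)=0$. There is a smooth family of solutions $w_{s,a}(z)$, defined
near the origin of $\C\times\R\times\C^7$, such that $w_{s,0}=w_s$ and
$(z,s,a)\mapsto jw_{s,a}(z)$ is a submersion.
\end{lemma}

\begin{proof}
We use a standard device, familiar from the construction of pseudo-holomorphic
discs \cite{NW}. Let $B^m$ be the H\"older space $C^{m,1/2}$ of complex
functions on the closed unit disc, viewed as a real Banach space. Let $Tg$ be
the solution of $(Tg)_{z\bar z}=g$ with zero boundary values. Then
$T:B^{m}\to B^{m+2}$ is bounded for all $m\ge0$
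\cite[Theorems 6.14 and 6.19]{GT}. As the $B^m$ are Banach algebras,
$T\Gamma:B^m\to B^{m+1}$ is smooth for $m\geq1$, with zero derivative at $0$.
Hence $\Phi(w)=w-T\Gamma(w)$ has a smooth inverse $\Psi$ near $0\in B^3$, and
$\dd\Psi_0$ is the identity. Moreover, $w$ solves \eqref{eq:w} if and only if
$\Phi(w)$ is a harmonic function.

The substitution $z\mapsto\varepsilon z$ preserves \eqref{eq:w} and changes $jw$
by a linear isomorphism. We may therefore assume that the $w_s$ are defined near
the closed unit disc and that $w_0$ is as small as we wish in $B^3$. For
$a\in\C^7$, let $h_a$ be the harmonic polynomial of degree at most $3$ with
$jh_a(0)=a$. For small $(s,a)$, set
\[
w_{s,a}=\Psi(\Phi(w_s)+h_a).
\]
This solves \eqref{eq:w}, and $w_{s,0}=w_s$. Since
$w_{s,a}=\Phi(w_s)+h_a+T\Gamma(w_{s,a})$, induction on $m$ shows that
$(s,a)\mapsto w_{s,a}$ is smooth into every $B^m$. Thus $w_{s,a}(z)$ is smooth
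in all variables. The derivative of $a\mapsto jw_{0,a}(0)$ at $a=0$ tends to the
identity as $w_0\to0$ in $B^3$, so we may assume it invertible. The map in the
statement is then a submersion near the origin.
\end{proof}

\section{Singularities of spherical surfaces and their families}\label{sec:sing}

We recall Arnold's models \cite{Arnold,AGV}. For $k=2,3,4$ and
$c=(c_0,c_1,c_2,c_3)\in\R^4$, let
\[
P_k(t,c)=t^{k+1}+\sum_{i=0}^{k-1}c_it^i,\qquad
C_k=\{(t,c):P_k=\partial_tP_k=0\}.
\]
The set $C_k$ is a $3$-manifold with coordinates $(t,c_2,c_3)$. Denote by
$\pi_k:C_k\to\R^4$ the projection. The level sets of a time function $\tau$ on
$\R^4$ slice $\pi_k$ into a family of surfaces, and the models are as follows.
\[
\begin{array}{rlcl}
 & \text{type} & k & \tau\\ \hline
\text{(i)} & \text{cuspidal edge }(A_2) & 2 & c_3\\
\text{(ii)} & \text{swallowtail }(A_3) & 3 & c_3\\
\text{(iii)} & \text{cuspidal butterfly bifurcation }(A_4) & 4 & c_3\\
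\text{(iv)} & \text{cuspidal beaks bifurcation (non-transverse }A_3^-)
   & 3 & c_2+c_3^2\\
\text{(v)} & \text{cuspidal lips bifurcation (non-transverse }A_3^+)
   & 3 & c_2-c_3^2
\end{array}
\]
Given a family $f_s$, write $\hat f(z,s)=(f_s(z),s)\in\R^4$. The family has one
of these types at $(p,s_0)$ if germs of diffeomorphisms of the source and target
carry $\hat f$ to $\pi_k$ and $s-s_0$ to $\pm\tau$. Families of types (i) and
(ii) are trivial. A single surface has the singularity of the same name if it is
equivalent, by diffeomorphisms of the source and target, to the slice $\tau=0$.

A surface is a \emph{front} if it has a smooth unit normal $\nu$ such that
$(f,\nu)$ is an immersion. This property is invariant under diffeomorphisms. All
we need about the singularities $D_4^\pm$ is that they are germs of fronts with
dense regular set and with zero differential at the base point.

\begin{theorem}[Brander--Tari \cite{BT}]\label{theo:main}
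\leavevmode
\begin{enumerate}
\item No spherical surface has a cuspidal lips or a $D_4^\pm$ singularity.
\item Each of the types {\rm(i)--(iv)} occurs in a family of spherical surfaces,
and persists under $C^\infty$-small perturbations of that family.
\item A generic family has singular points of types {\rm(i)--(iv)} only. More
precisely, let $f_s$ be any family and $(p,s_0)$ any point. On a neighbourhood
$U$ of $(p,s_0)$ there is a smooth deformation $f_{s,a}$ by spherical surfaces,
with $a$ in a ball $A$ about $0\in\C^7$ and $f_{s,0}=f_s$, with the following
property. For almost every $a$, all singular points in $U$ of the family
$s\mapsto f_{s,a}$ have types {\rm(i)--(iv)}, and on each compact subset of $U$
this remains true for all sufficiently $C^\infty$-close families.
\end{enumerate}
\end{theorem}

Closeness refers to the pair $(f_s,N_s)$. We prove (1) here, and (2) and (3) in
\S\ref{sec:construction}.

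\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
In the coordinates $(t,v)=(t,c_3)$ and $(c_0,c_1,c_3)$, the cuspidal lips is the
germ $(3t^4+v^2t^2,\,-4t^3-2v^2t,\,v)$. It has rank $1$, and the $2\times2$
minors of its differential generate the ideal $(6t^2+v^2)$. For a spherical
surface of rank $1$, the ideal of minors is $(u)$, by \eqref{eq:frame}. An
equivalence of germs matches these ideals, so $u$ would have a definite Hessian
at one of its zeros. But there $u_{xx}+u_{yy}=0$, by \eqref{eq:SG}.

For $D_4^\pm$ we argue as in \cite{BT}. The regular set is dense, so $N=\pm\nu$
and $(f,N)$ is an immersion. This is impossible at a point where $\dd f=0$,
since $\dd N=0$ there too.
\end{proof}

\section{Criteria for the bifurcations}\label{sec:criteria}

In this section $f$ is a family satisfying \eqref{eq:frame}, with $u(0)=0$ and
$f(0)=0$, and all functions are germs at the origin. We write
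$(q,s)\in\R^3\times\R$ for points of the target of $\hat f$. We first identify
$\hat f$ with $\pi_k$, and then normalize the time function.

\subsection{A generating function in one variable}

\begin{lemma}\label{lem:gen}
Suppose that $u(x,0,0)$ vanishes to order exactly $k-1$ at $x=0$, where
$2\le k\le4$. There are functions $c_0,\dots,c_{k-1}$ of $(q,s)$ and a function
$t$ of $(x,y,s)$, all vanishing at the origin, with the following properties.
Here $P$ stands for $P_k(t,c(q,s))$.
\begin{enumerate}
\item[(a)] The map $(t,\hat f)$ is an embedding with image
$\{(t,q,s):P=\partial_tP=0\}$.
\item[(b)] For each $j\geq0$, the pull-backs of
$\partial_t^2P,\dots,\partial_t^{j+2}P$ by this map generate the ideal
$(u,u_x,\dots,\partial_x^ju)$.
\item[(c)] At the origin, $\dd c_0$ and $\dd c_1$ are independent, and their
common kernel is the image of $\dd\hat f$.
\end{enumerate}
\end{lemma}

\begin{proof}
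The $y$-derivative of $\langle q-f,e_2\rangle$ equals $1$ at the origin, so the
equation $\langle q-f,e_2\rangle=0$ has a unique solution $y=Y(x,q,s)$. Define
\[
F(x,q,s)=\langle q-f,N\rangle\big|_{y=Y(x,q,s)} .
\]
By \eqref{eq:frame},
$\partial_y\langle q-f,N\rangle=\sinh u\,\langle q-f,e_2\rangle$, which vanishes
at $y=Y$. Therefore, with the right-hand sides evaluated at $y=Y$,
\begin{equation}\label{eq:dF}
F_x=\cosh u\,\langle q-f,e_1\rangle,\qquad \nabla_qF=N,\qquad
\nabla_qF_x=N_x+Y_xN_y .
\end{equation}
Thus $F=F_x=0$ if and only if $q=f(x,Y,s)$. In other words, $\{F=F_x=0\}$ is the
image of $\iota(x,y,s)=(x,f(x,y,s),s)$. This map is an embedding, with left
inverse $(x,q,s)\mapsto(x,Y,s)$.

Differentiating $F_x\circ\iota=0$ with respect to $x$ gives
\begin{equation}\label{eq:Fxx}
F_{xx}\circ\iota=-\langle N_x+Y_xN_y,\,f_x\rangle=\sinh u\cosh u .
\end{equation}
Since $f_x$ is divisible by $u$, any function $H(x,q,s)$ satisfies
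$H_x\circ\iota\equiv(H\circ\iota)_x$ modulo $u$. By induction from
\eqref{eq:Fxx}, it follows that for $j\ge1$
\begin{equation}\label{eq:Fj}
(\partial_x^{j+2}F)\circ\iota\equiv\partial_x^ju
\quad\text{modulo }(u,u_x,\dots,\partial_x^{j-1}u).
\end{equation}

In particular, $F(x,0,0)$ vanishes to order exactly $k+1$. By Malgrange's
preparation theorem \cite[Theorem 7.5.5]{Hormander}, such a germ is the product
of a non-vanishing function $E$ and a monic polynomial in $x$ of degree $k+1$,
whose other coefficients are smooth functions of $(q,s)$ vanishing at the
origin. A shift $t=x-\xi(q,s)$ removes the term of degree $k$, so that $F=EP$.
By Leibniz's rule, $(F,\dots,\partial_x^jF)=(P,\dots,\partial_t^jP)$ as ideals,
for every $j$. This gives (a), and (b) follows from \eqref{eq:Fxx} and
\eqref{eq:Fj}.

At the origin, $\dd P=\dd c_0$ and $\dd(\partial_tP)=\dd c_1$. These forms span
the same space as $\dd F$ and $\dd F_x$, which are independent because
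$\nabla_qF=N$ and $\nabla_qF_x=e_1$ there. By (a), they annihilate the image of
$\dd\hat f$. That image is a plane, since $\hat f_x=0$, $\hat f_y=(-e_2,0)$ and
$\partial_s\hat f=(\partial_sf,1)$ at the origin. This proves (c).
\end{proof}

\subsection{The time function}

Write $c=(c',c'')$, where $c'=(c_0,\dots,c_{k-1})$ and $c''$ is empty if $k=4$.

\begin{lemma}[Arnold \cite{Arnold}]\label{lem:time}
Let $\tau:(\R^4,0)\to(\R,0)$ satisfy $\partial\tau/\partial c_{k-1}(0)>0$. There
is a germ of a diffeomorphism $\phi$ of $(\R^4,0)$, which lifts through $\pi_k$
to a diffeomorphism of $(C_k,0)$, such that
$\tau\circ\phi=c_{k-1}+\tau(0,c'')$.
\end{lemma}

\begin{proof}
Write $P=P_k$ and $\mm=(c_0,\dots,c_{k-1})$. The indices $i,j$ run from $0$ to
$k-1$. Divide $t^jP$ by $P_t$, as polynomials in $t$, and define vector fields
by
\[
t^jP=R_jP_t+\sum_iv_{ji}(c')\,t^i,\qquad
V_j=\sum_iv_{ji}\frac{\partial}{\partial c_i},\qquad
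\tilde V_j=R_j\frac{\partial}{\partial t}+V_j .
\]
Then $\tilde V_jP=t^jP$, and differentiating in $t$ gives
$\tilde V_jP_t\in(P,P_t)$. So $\tilde V_j$ is tangent to $C_k$. It vanishes at
the origin, since $R_j=t^{j+1}/(k+1)$ and $v_{ji}=0$ when $c'=0$.

We have $P-tP_t/(k+1)=\sum_i\gamma_ic_it^i$, with $\gamma_i=1-i/(k+1)>0$. Also,
for $n\ge k$, the remainder of $t^n$ on division by $P_t$ has coefficients in
$\mm$. Hence
\[
V_j\equiv\sum_{i<k-j}\gamma_i\,c_i\frac{\partial}{\partial c_{i+j}}
\quad\text{modulo }\mm^2 .
\]
Put $\tau_0=c_{k-1}+\tau(0,c'')$ and $\tau_r=(1-r)\tau_0+r\tau$, for
$0\le r\le1$. The last formula gives $V_j\tau_r=\sum_iM_{ji}(c,r)\,c_i$, where
$M_{ji}(0,r)$ is zero for $i+j>k-1$ and positive for $i+j=k-1$. So the matrix
$M$ is invertible near $\{0\}\times[0,1]$. Since $\tau_0-\tau\in\mm$, we can
therefore write $\tau_0-\tau=\sum_jg_j(c,r)\,V_j\tau_r$.

The time-dependent fields $\sum g_jV_j$ and $\sum g_j\tilde V_j$ vanish at the
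origin, so near it their flows exist for $0\le r\le1$. The second flow preserves
$C_k$ and lifts the first one, $\phi_r$. By the choice of the $g_j$,
$\tau_r\circ\phi_r$ does not depend on $r$. Take $\phi=\phi_1$.
\end{proof}

\subsection{Recognition of the four types}

A zero of a map $\R^3\to\R^3$ is \emph{non-degenerate} if the differential is
invertible there. The variables below are $(x,y,s)$.

\begin{theorem}\label{theo:criteria}
Suppose that $u=0$ at the origin. The family has type {\rm(i)}, {\rm(ii)},
{\rm(iii)} or {\rm(iv)} there if the corresponding condition holds at the
origin:
\begin{enumerate}
\item[(i)] $u_x\ne0$;
\item[(ii)] $u_x=0$, $u_y\neq0$ and $u_{xx}\ne0$;
\item[(iii)] $(u,u_x,u_{xx})$ has a non-degenerate zero, and $u_y\ne0$;
\item[(iv)] $(u,u_x,u_y)$ has a non-degenerate zero, and $u_{xx}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (iii), non-degeneracy forces $u_{xxx}\ne0$. So Lemma~\ref{lem:gen}
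applies, with $k=2,3,4,3$ respectively. If we complete $c_0,\dots,c_{k-1}$ to
coordinates $c$ on $\R^4$, then (a) identifies $\hat f$ with $\pi_k$, and it
remains to normalize $s$ as a function of $c$.

All differentials below are taken at the origin. By (c), functions
$(c_0,c_1,g,h)$ are coordinates if and only if $\hat f^*\dd g$ and
$\hat f^*\dd h$ are independent. We have $\hat f^*\dd s=\dd s$. As the kernel of
$\dd\hat f$ is spanned by $\partial_x$, there is a linear function $\eta$ on
$\R^4$ with $\hat f^*\dd\eta=\dd y$. Finally,
$\dd(\partial_t^jP)=j!\,\dd c_j$ for $j<k$, so (b) gives
\[
\begin{aligned}
\operatorname{span}\{\hat f^*\dd c_2\}&=\operatorname{span}\{\dd u\}
 &&\text{if }k\ge3,\\
\operatorname{span}\{\hat f^*\dd c_2,\hat f^*\dd c_3\}
 &=\operatorname{span}\{\dd u,\dd u_x\} &&\text{if }k=4 .
\end{aligned}
\]

(i) The functions $(c_0,c_1,\eta,s)$ are coordinates. Take $c_2=\eta$ and
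$c_3=s$.

(ii) Since $u_y\ne0$, the functions $(c_0,c_1,c_2,s)$ are coordinates. Take
$c_3=s$.

(iii) Since $\dd u$ and $\dd u_x$ are independent, $(c_0,c_1,c_2,c_3)$ are
coordinates. Since $u_y\ne0$, so are $(c_0,c_1,c_2,s)$. Hence
$\partial s/\partial c_3\ne0$, and Lemma~\ref{lem:time} reduces $\pm s$ to $c_3$.

(iv) Non-degeneracy means that $u_s\neq0$ and $D=u_{xx}u_{yy}-u_{xy}^2\ne0$. Take
$c_3=\eta$. Since $\dd u=u_s\,\dd s$, both $(c_0,c_1,c_2,c_3)$ and
$(c_0,c_1,s,c_3)$ are coordinates. Hence $\partial s/\partial c_2\neq0$.

As $u_su_{xx}\ne0$, the equations $u=u_x=0$ define a curve $(x(y),y,s(y))$.
Implicit differentiation gives
\[
x'(0)=-\frac{u_{xy}}{u_{xx}},\qquad s'(0)=0,\qquad
s''(0)=-\frac{D}{u_su_{xx}}\ne0 .
\]
By (a) and (b), $P$ and its first three $t$-derivatives vanish along this curve,
so $t=c_0=c_1=c_2=0$ on it. Since $\hat f^*\dd c_3=\dd y$, the map $\hat f$ takes
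the curve diffeomorphically onto the $c_3$-axis. Thus the restriction of $s$ to
that axis has a non-degenerate critical point. By Lemma~\ref{lem:time} and a
change of the variable $c_3$, which does not appear in $P_3$, we reduce $s$ or
$-s$ to $c_2\pm c_3^2$. The sign is $+$, since otherwise $f_0$ would have a
cuspidal lips, contrary to Theorem~\ref{theo:main}(1).
\end{proof}

\section{Construction of the bifurcations and generic families}
\label{sec:construction}

\subsection{The bifurcations from Cauchy data}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
By the Cauchy--Kovalevskaya theorem, \eqref{eq:SG} has a solution near the
origin, analytic in $(x,y,s)$, for any analytic values of $u$ and $u_y$ on
$y=0$. By Lemma~\ref{lem:coords}, this solution defines a family of spherical
surfaces. We choose the following data.
\[
\begin{array}{rccl}
 & u(x,0,s) & u_y(x,0,s) & \text{at the origin}\\ \hline
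\text{(i)} & x & 0 & \dd u=\dd x\\
\text{(ii)} & x^2 & 1 & \dd(u,u_x)=(\dd y,\,2\dd x)\\
\text{(iii)} & x^3+sx & 1 & \dd(u,u_x,u_{xx})=(\dd y,\,\dd s,\,6\dd x)\\
\text{(iv)} & x^2+s & 0 & \dd(u,u_x,u_y)=(\dd s,\,2\dd x,\,-2\dd y)
\end{array}
\]
The last column is read off from the data, except for $u_{yy}=-2$ in (iv), which
comes from \eqref{eq:SG}. Each row satisfies the corresponding condition of
Theorem~\ref{theo:criteria}.

The construction of $u$ in Lemma~\ref{lem:coords} is continuous in $N$ for the
$C^\infty$ topology. The maps in the last column are submersions, so after a
small perturbation each still has a nearby zero at which it is a submersion. The
remaining conditions are open, so the four types persist.
\end{proof}

\begin{remark}
Although this is not needed above, Theorem~\ref{theo:criteria} also applies to
the two families given by loop group potentials in \cite[Theorems 5.3 and
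5.4]{BT}. The first has, in a coordinate $z=z_1+iz_2$, the non-degenerate
singular curve $z_2=0$ with null direction
$\partial_{z_1}+(s+z_1^2)\partial_{z_2}$. So the ideals $(u)$ and
$(u,u_x,u_{xx})$ are $(z_2)$ and $(z_2,s+z_1^2,z_1)$, which gives (iii). The
second has $u_x=u_y=0\ne u_{xx}$ at the origin, whence
$D=-u_{xx}^2-u_{xy}^2\ne0$. Its potential prescribes
$e^{\pm2u(0,0,s)}=|s-1-i|/\sqrt2$, so $u_s\ne0$, which gives (iv).
\end{remark}

\subsection{Generic families}

\begin{proof}[Proof of Theorem \ref{theo:main}(3)]
Consider the following conditions on a family, the last two being imposed near
points of rank $1$:
\begin{enumerate}
\item[(G1)] $\dd N_s$ has no zeros;
\item[(G2)] $J=(u,u_x,u_y,u_{xx})$ has no zeros;
\item[(G3)] all zeros of $(u,u_x,u_{xx})$ and of $(u,u_x,u_y)$ are
non-degenerate.
\end{enumerate}
On compact sets, these conditions are open in the $C^\infty$ topology. They also
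imply that Theorem~\ref{theo:criteria} applies at every singular point. Indeed,
the rank is $1$ by (G1). If neither (i) nor (ii) holds, then $u=u_x=0$ and, by
(G2), exactly one of $u_{xx}$ and $u_y$ vanishes. Then (G3) gives (iii) or (iv).
It is thus enough to achieve (G1)--(G3) for almost every $a$.

We first express $J$ as a function of $jw$, on the open set
$w_zw_{\bar z}\ne0$, which contains all jets of rank $1$. By \eqref{eq:frame},
$w_y=i\tanh u\;w_x$, so $w_\zeta/w_{\bar\zeta}=e^{2u}$. The metric of $\SSS^2$ is
$4|\dd w|^2/(1+|w|^2)^2$. In the original coordinate $z$ we therefore have
\[
u=\frac12\log\left|\frac{w_z}{w_{\bar z}}\right|,\qquad
Q=\frac{16\,w_z\overline{w_{\bar z}}}{(1+|w|^2)^2},\qquad
\partial_\zeta=\frac1{\sqrt Q}\,\partial_z .
\]
The choice of the square root affects only the signs of $u_x$ and $u_y$ in $J$.
Eliminating mixed derivatives by \eqref{eq:w}, we find that
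$4u_z-w_{zz}/w_z+\overline{w_{\bar z\bar z}/w_{\bar z}}$ is a function of
$(w,w_z,w_{\bar z})$ alone. Hence, as functions of $jw$,
\[
u_\zeta=\frac{w_{zz}}{4\sqrt Q\,w_z}+S_1,\qquad
u_{\zeta\zeta}=\frac{w_{zzz}}{4Q\,w_z}+S_2,
\]
where $S_1$ is independent of $w_{zz}$ and $w_{zzz}$, and $S_2$ is independent of
$w_{zzz}$. The derivative of $(u,u_\zeta,u_{\zeta\zeta})\in\R\times\C^2$ with
respect to $(w_z,w_{zz},w_{zzz})$ is thus block triangular, with surjective
diagonal blocks. By \eqref{eq:SG},
\[
u_x-iu_y=2u_\zeta,\qquad
u_{xx}=2\operatorname{Re}u_{\zeta\zeta}-\tfrac12\sinh u\cosh u .
\]
Consequently $jw\mapsto J\in\R^4$ is a submersion.

Now take $(p,s_0)=(0,0)$, and choose the stereographic coordinate so that
$w_0(0)=0$. Lemma~\ref{lem:deform} gives harmonic maps $w_{s,a}$ for which $jw$
is a submersion on a product $U\times A$, with $U$ a disc times an interval and
$A$ a ball. Integrate \eqref{eq:fN} with $f_{s,a}(0)=f_s(0)$ to obtain
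$f_{s,a}$. In $U\times A$, the sets
\[
\{w_z=w_{\bar z}=0\},\quad\{J=0\},\quad\{u=u_x=u_{xx}=0\},\quad\{u=u_x=u_y=0\}
\]
are then submanifolds of codimensions $4$, $4$, $3$ and $3$. By Sard's theorem,
almost every $a$ is a regular value of the projections of all four to $A$. For
such $a$, the $3$-dimensional slice $U\times\{a\}$ misses the first two
submanifolds and is transverse to the other two. These are the conditions
(G1)--(G3).
\end{proof}

\end{document}
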